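# Integrable spin mixing in a binary mixture of spin-1 atomic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the single spatial mode approximation, spin mixing between two spin-1 condensates is described by three coupled pendulums, which were solved by Xu, Wang and You for initial states that freeze two of them. We find all interaction parameters and quadratic Zeeman shifts for which the full motion is integrable with rational conserved quantities. They form five explicit families. At zero field the condition is $\gamma(\beta_1-\beta_2)[\gamma(\beta-\beta_1-\beta_2)-3(\beta-2\beta_1)(\beta-2\beta_2)]=0$, where $\beta_j$ are the intraspecies couplings and $\beta$ and $\gamma$ are the interspecies spin-exchange and singlet-pairing couplings. For each family we give a complete set of conserved quantities, which also commute in the quantum model at any atom number. For all other parameters we prove that no complete set of rational mean-field integrals exists.

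## I. Introduction

Spinor condensates allow coherent many-body dynamics to be followed in real time. Their basic process is spin mixing [1]. For one spin-1 species in a single spatial mode, the mean-field motion is that of a nonrigid pendulum, and it can be integrated for every initial state and magnetic field [2].

Xu, Wang and You showed that two species behave as three coupled pendulums [3]. They integrated the motion when one Zeeman component of each species stays empty, so that a single pendulum moves, and proposed using these solutions to measure the interspecies interactions. Heteronuclear spin oscillations have since been observed and controlled in $^{87}$Rb–$^{23}$Na mixtures [4,5], and an optical scheme for singlet pairing has been proposed [6]. These studies also isolate one collision channel at a time.

Less is known when all channels are open. At zero field, exact eigenstates are available for $\gamma=0$ and for $\beta_1=\beta_2=\beta/2$ [7], while general couplings have been treated numerically [8]. Lerma *et al.* solved an SO(3,2) Richardson–Gaudin model for two kinds of bosons [9]. Transcribed to the mixture, it covers the members $\kappa=0$ and $c_1=c_2$ of family (a) below.

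Here we determine exactly when all three pendulums are integrable. The two main families are realizations of known abstract systems: the Gaudin model with shifted argument [10–12] and the Manakov top [13], both for $\mathfrak{sp}(4)\cong\mathfrak{so}(5)$. Our contributions are to locate them in the mixture, to give their conserved quantities explicitly, and to prove that the resulting list is complete. The last step uses the Ziglin–Morales–Ramis method [14,15], previously applied to stationary Bose–Fermi mixtures in Ref. [16].

## II. The model and its integrable couplings

Let $\psi_1=a$ and $\psi_2=b$ be the two spinors in Cartesian components. The dot product is bilinear. We put $n_j=\psi_j^*\cdot\psi_j$, $\mathbf F_j=-i\psi_j^*\times\psi_j$, $\mathbf F=\mathbf F_1+\mathbf F_2$, $m_j=F_{jz}$ and $m=m_1+m_2$. The energy of Ref. [3], with overlap integrals absorbed into the real couplings, is

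$$
\mathcal E=\frac{\beta_1}2\mathbf F_1^2+\frac{\beta_2}2\mathbf F_2^2+\frac\beta2\mathbf F_1\cdot\mathbf F_2+\frac\gamma6|a\cdot b|^2-pm+\sum_jq_j\left(n_j-|\psi_{jz}|^2\right). \tag{1}
$$

The motion obeys $i\hbar\dot\psi_j=\partial\mathcal E/\partial\psi_j^*$. We drop the conserved term $pm$ and write $\simeq$ for equality up to a function of $n_1,n_2$. The identities

$$
\mathbf F_j^2=n_j^2-|\psi_j\cdot\psi_j|^2,\qquad \mathbf F_1\cdot\mathbf F_2=|a^*\cdot b|^2-|a\cdot b|^2 \tag{2}
$$

give $2\mathcal E\simeq H$, where

$$
H=\frac\beta2\mathbf F^2+\frac12\sum_{j,k}U_{jk}|\psi_j\cdot\psi_k|^2-\sum_jQ_j|\psi_{jz}|^2,\qquad U=\begin{pmatrix}u_1&w\\w&u_2\end{pmatrix}. \tag{3}
$$

Here $u_j=\beta-2\beta_j$, $w=\gamma/3$ and $Q_j=2q_j$. We also use

$$
\Sigma=u_1+u_2,\qquad D=u_1-u_2,\qquad R=2u_1u_2-w\Sigma .
$$

We call the mixture *integrable* if six independent rational functions of $\psi_j,\psi_j^*$ Poisson commute with each other and with $n_1,n_2,m,H$. This is Liouville integrability of the three pendulums, with $n_1,n_2,m$ as free parameters. The general motion is then given by quadratures.

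**Main result.** *The mixture is integrable if and only if one of the following holds.*

**(a)** *There are real $\kappa$, $s$ and $(c_1,c_2)\ne(0,0)$ such that*

$$
u_j=\kappa c_j(c_1+c_2),\qquad w=2\kappa c_1c_2,\qquad q_1=s\beta_1c_2,\qquad q_2=s\beta_2c_1. \tag{4}
$$

**(b)** $q_1=q_2=0$ *and* $\beta_1=\beta_2$.

**(c)** $q_1=q_2=0$ *and* $\gamma=0$.

**(d)** $\beta=\gamma=0$.

**(e)** $\beta_1=\beta_2=0$, *and* $\beta=0$ *or* $\beta=\gamma/3$.

*In each case the six integrals can be chosen polynomial, and they have commuting quantum counterparts.*

The couplings in Eq. (4) parametrize the cone $R=0$, on which $w$ is the harmonic mean of $u_1$ and $u_2$. At zero field the list therefore reduces to $wDR=0$, which is the condition in the abstract.

It is useful to treat $\chi_j=\psi_j^*$ and $\psi_j$ as independent complex coordinates and momenta. With a prime for $d/d\tau$ and $\tau=it/2\hbar$, they obey $\chi'=\partial H/\partial\psi$ and $\psi'=-\partial H/\partial\chi$. The canonical map $(\chi_2,\psi_2)\to(i\psi_2,i\chi_2)$ preserves $\mathbf F_2$ and reverses $n_2$. By Eq. (2) it acts on the parameters as

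$$
(\beta_j,\,u_j,\,w,\,\beta,\,q_1,\,q_2)\to(\beta_j,\,u_j-w,\,-w,\,\beta-w,\,q_1,\,-q_2). \tag{5}
$$

This duality preserves integrability and the boson commutation relations. It also preserves the list, with $c_1\to-c_1$ in family (a).

## III. Constructing the conserved quantities

We call a state *planar* if $a_z=b_z=0$. On planar states, $n_1$, $n_2$, $\mathbf F^2=m^2$ and $\sum U_{jk}|\psi_j\cdot\psi_k|^2$ are independent for any symmetric $U\neq0$, as Eq. (11) below shows.

This gives an independence test. Any nonzero rotation-invariant polynomial that vanishes on planar states is independent of these four. To see this, divide a supposed relation by the highest possible power of that polynomial and restrict it to planar states. The function $m$ is independent of all five, because it is not rotation invariant.

### A. A conserved nematic spectrum

Let $N_j=\mathrm{Re}\,(\psi_j\psi_j^\dagger)$ be the nematic tensors, and let $Z$ be the projector on the $z$ axis. Define

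$$
W=c_1N_1+c_2N_2,\qquad \tilde W=W+\tfrac12sc_1c_2Z .
$$

The integrals of family (a) are $n_1,n_2,m$ and

$$
\begin{aligned}
I_1&=\mathbf F^2-2s\left(c_2|a_z|^2+c_1|b_z|^2\right),\qquad I_2=\mathrm{tr}\,\tilde W^2,\\
I_3&=c_1|\mathbf F_1\cdot b|^2+c_2|\mathbf F_2\cdot a|^2-2s\left(W_{xx}W_{yy}-W_{xy}^2\right).
\end{aligned} \tag{6}
$$

Since $\det N_j=0$ and the adjugate of $N_j$ is $\mathbf F_j\mathbf F_j^T/4$, we have $c_1c_2I_3=4\det\tilde W$.

Let $\mathbf f$ denote the spin-1 matrices, so that $\psi_j\psi_j^\dagger=N_j+\mathbf F_j\cdot\mathbf f/2$. The flow generated by $I_1$ is $i\dot a=2(\mathbf F\cdot\mathbf f-sc_2Z)a$, and similarly for $b$ with $c_1$ in place of $c_2$. Taking symmetric parts gives

$$
i\dot{\tilde W}=2[\mathbf F\cdot\mathbf f,\tilde W].
$$

The flow generated by $I_2$ is $i\dot\psi_j=2c_j\tilde W\psi_j$, which gives

$$
i\dot{\tilde W}=\Big[\tilde W,\sum_jc_j^2\,\mathbf F_j\cdot\mathbf f\Big].
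$$

Both flows preserve the eigenvalues of $\tilde W$. Hence the $I_k$ commute for $c_1c_2\ne0$, and by continuity for all $c_j$.

Equation (2) yields

$$
2\,\mathrm{tr}\,W^2\simeq(c_1+c_2)\left(c_1|a\cdot a|^2+c_2|b\cdot b|^2\right)+c_1c_2\left(4|a\cdot b|^2+\mathbf F^2\right).
$$

Under Eq. (4) it follows that

$$
H\simeq\kappa I_2+\tfrac12(\beta-\kappa c_1c_2)I_1 . \tag{7}
$$

The highest-degree parts of the six integrals pass the independence test. Thus family (a) is integrable at any field strength $s$.

The Weyl-ordered operators commute as well. Those involving the quadratic functions $n_1,n_2,m$ need no check. Every pair $I_k,I_l$ contains a quartic, so only the third-order term of their Moyal bracket could survive. That term is odd under $\psi\leftrightarrow\psi^*$, since the $I_k$ are even.

It is also invariant under both phase rotations, and it consists of an O(3)-invariant quartic and an O(2)-invariant quadratic. Such polynomials are spanned by $|\psi_j\cdot\psi_k|^2$, $|\psi_j^*\cdot\psi_k|^2$, $n_1n_2$, $n_j$ and $|\psi_{jz}|^2$. All of these are even, so the term vanishes. Normal and Weyl ordering of Eq. (7) differ only by a function of $n_1,n_2$.

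### B. Equal intraspecies interactions

In family (b) we have $u_1=u_2=u$, and we may assume $w\ne0$. We work with operators and write $|X|^2=(X^\dagger X+XX^\dagger)/2$. The same argument applies to Poisson brackets. Define

$$
\begin{aligned}
A_1&=\mathbf F_1^2+\mathbf F_2^2,&A_2&=2|a^\dagger\cdot b|^2,&A_3&=2|a\cdot b|^2,\\
B_1&=(\mathbf F_1^2-\mathbf F_2^2)^2,&B_2&=4|\mathbf F\cdot(a\times b)|^2,&B_3&=4|\mathbf F\cdot(a^\dagger\times b)|^2 .
\end{aligned}
$$

The operator $a^\dagger\cdot b$ and its adjoint commute with $a\times b$. Likewise $a\cdot b$ and its adjoint commute with $a^\dagger\times b$. Therefore $[A_i,B_i]=0$ for each $i$.

Set $\xi=(a,b,a^\dagger,b^\dagger)$. The scalar products $\xi_I\cdot\xi_J$ commute with $\mathbf F$ and generate traceless linear maps of the four vectors $\xi_I$. Under these maps $V_{IJ}=\mathbf F\cdot(\xi_I\times\xi_J)$ transforms as an antisymmetric tensor. Its invariant

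$$
\tfrac12\epsilon^{IJKL}V_{IJ}V_{KL}=B_2-B_1-B_3+(\mathbf F^2)^2
$$

thus commutes with every $A_i$. Using $A_3\simeq A_1+A_2-\mathbf F^2$, we obtain

$$
0=[A_3,B_3]=[A_1+A_2,B_2-B_1]=[A_1,B_2]-[A_2,B_1].
$$

Now $2H\simeq(\beta-w)\mathbf F^2+(w-u)A_1+wA_2$. The four-body operator

$$
J=u\left(\mathbf F_1^2-\mathbf F_2^2\right)^2+4w\,|\mathbf F\cdot(a^\dagger\times b)|^2 \tag{8}
$$

is conserved, because $[2H,J]=w(w-u)([A_1,B_2]-[A_2,B_1])=0$.

Classically, $J$ differs by a polynomial in $n_1,n_2,\mathbf F^2,H$ from

$$
-4u|\mathbf F_1\times\mathbf F_2|^2-4w|\mathbf F\times(a^*\times b)|^2 .
$$

This expression is nonzero and vanishes on planar states. Hence $n_1,n_2,m,\mathbf F^2,H,J$ are independent.

### C. The remaining families

For (c), take $n_1,n_2,m,\mathbf F^2,\mathbf F_1^2,\mathbf F_2^2$ [7]. For (d), the species decouple into two integrable pendulums [2].

For (e) with $\beta=w\neq0$, form from the two species a Schwinger spin $\mathbf T_\mu$ in each Zeeman level $\mu$. The interaction is $\simeq w(\sum_\mu\mathbf T_\mu)^2$. The integrals are the three total level populations, $n_1$, $(\mathbf T_++\mathbf T_-)^2$ and $H$. The case $\beta=0$ follows from Eq. (5). All these sets also commute as operators.

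## IV. Testing for integrability

**Integrability survives limits.** Let a Hamiltonian with $N$ degrees of freedom depend rationally on $\Lambda$ and have a limit as $\Lambda\to\infty$. Suppose it has $N$ independent commuting integrals that are rational in $\Lambda$ and the canonical variables. Then the limit has $N$ independent commuting rational integrals. This is a version of Ziglin's lemma [14].

To prove it, let $\mathcal K$ be the field generated by $\Lambda$ and the integrals. The finite limits of its elements form a Poisson commutative field $\mathcal K_0$, which commutes with the limiting Hamiltonian. Canonical variables that are algebraically dependent over $\mathcal K$ remain so over $\mathcal K_0$: normalize the relation by a power of $\Lambda$ and take the limit. So at most $N$ of the $2N$ variables are independent over $\mathcal K_0$, and $\mathcal K_0$ contains $N$ independent functions. Commutation with other given functions passes to the limit in the same way.

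Two consequences follow. First, the scaling $\psi_j\to\Lambda\psi_j$ at fixed $\chi_j$ shows that an integrable mixture stays integrable when its Zeeman terms are removed. Second, the reduced system is integrable at *every* complex value of $(n_1,n_2,m)$, since any value can be approached along a generic line.

**The Galois group.** We use the Morales–Ramis theorem [15] in the following form. Suppose a rational Hamiltonian system is Liouville integrable by rational functions, and linearize it along a nonstationary algebraic orbit. Then the differential Galois group of the linear system, over the function field of the orbit, has an abelian identity component $\mathcal G^0$.

Standard properties of this group [17] give three necessary conditions.

1. Suitable positive powers of any two monodromy matrices commute, because such powers lie in $\mathcal G^0$.

2. If the field generated by the solutions over $\mathbb C(y)$ contains $f=y^\nu e^{cy}$, with $c\neq0$, and also $\int f\,dy$, then $\nu$ is a nonnegative integer. Indeed, $f$ and its integral have the nonabelian affine group as Galois group unless $dg/dy+(c+\nu/y)g=1$ has a rational solution. Such a solution must be a polynomial in $1/y$, and its degree must be $\nu$.

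3. If the formal solutions at an irregular point have pairwise distinct exponential factors, the monodromy there equals the formal monodromy. The Stokes matrices are unipotent and commute with the exponential torus, so they are trivial.

Below we use the components $\psi_\pm=(\psi_x\mp i\psi_y)/\sqrt2$ and $\chi_\pm=(\chi_x\pm i\chi_y)/\sqrt2$, with the index $0$ for $z$. The transverse spins $\ell_{j\pm}=\chi_{j\pm}\psi_{j0}-\chi_{j0}\psi_{j\mp}$ satisfy

$$
\mathbf F_j\cdot\mathbf F_k=m_jm_k-\ell_{j+}\ell_{k-}-\ell_{j-}\ell_{k+},\qquad\{\ell_{j+},\ell_{j-}\}=m_j,\qquad\{\ell_{j\pm},m_j\}=\pm\ell_{j\pm}. \tag{9}
$$

## V. Excluding other couplings with singlet pairing

Assume that the mixture is integrable and $w\ne0$. The duality (5) maps the case $\Sigma=2w$ to $\Sigma=0$, so we may suppose $\Sigma\ne2w$.

### A. Planar orbits and their fluctuations

On planar states the populations are $\nu_{j\pm}=(n_j\pm m_j)/2$. Introduce

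$$
n=\frac{n_1+n_2}2,\quad\Delta=\frac{n_1-n_2}2,\quad y=\frac{m_1-m_2}2,\quad\rho=\frac{\chi_{1-}\chi_{2+}}{\chi_{1+}\chi_{2-}},\quad\delta=w\left(\rho-\frac1\rho\right). \tag{10}
$$

The planar motion is the singlet-pairing pendulum of Ref. [3],

$$
H=\tfrac12\beta m^2+2u_1\nu_{1+}\nu_{1-}+2u_2\nu_{2+}\nu_{2-}+w(1+\rho)\nu_{1+}\nu_{2-}+w(1+\rho^{-1})\nu_{1-}\nu_{2+}, \tag{11}
$$

with $y'=2\rho\,\partial_\rho H$ and $\rho'=-2\rho\,\partial_yH$. It has complex orbits of constant $\rho$ whenever

$$
w(2+\rho+\rho^{-1})=2\Sigma,\qquad\delta n=Dm. \tag{12}
$$

On these orbits $\rho\ne1$, $\delta^2=4\Sigma(\Sigma-2w)$, and

$$
y'=\frac\delta2\left(y^2+n^2-\Delta^2-\frac{m^2}4\right)+(\Sigma-w)(2ny-m\Delta). \tag{13}
$$

Fluctuations of $\chi_0=(\chi_{10},\chi_{20})^T$ and $\psi_0=(\psi_{10},\psi_{20})^T$ decouple from the planar ones. Let $P_{j\mu}=\chi_{j\mu}$ for $\mu=\pm$, and make the canonical change

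$$
\chi_0=P\phi,\qquad P^T\psi_0=\pi+K\phi,\qquad K=\begin{pmatrix}\sum_j\chi_{j+}\psi_{j-}&n\\n&\sum_j\chi_{j-}\psi_{j+}\end{pmatrix}.
$$

The total transverse spin becomes $\ell_\pm=\pi_\pm\pm m\phi_\mp/2$.

At zero field $\ell_\pm$ are conserved. The transformed Hamiltonian is then a quadratic form in the combinations that commute with them, $k_\pm=\pi_\pm\mp m\phi_\mp/2$. It is therefore fixed by its part quadratic in $\pi$, which is

$$
\tfrac12\sum_{j,k}U_{jk}(\chi_j\cdot\chi_k)(P^{-T}\pi)_j(P^{-T}\pi)_k-\beta\pi_+\pi_- .
$$

We pass to the reduced system by fixing $\chi_{1\pm}=\chi_{2-}=1$ and $\chi_{2+}=\rho$. The two overall phases do not affect $\phi$ and $\pi$. The rotation about $z$ has the rate

$$
\Omega=\tfrac12\left(\ln\frac{\chi_{1-}}{\chi_{1+}}\right)'=\frac D2y+\frac\delta4\Delta+\left(\frac\Sigma2-\beta\right)m .
$$

Adding the Zeeman term, we obtain

$$
h=-\Omega(\phi_+\pi_+-\phi_-\pi_-)+\tfrac12\left(g_+k_+^2+g_-k_-^2\right)-\beta k_+k_--(\tilde Q\phi)\cdot(\pi+K\phi). \tag{14}
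$$

The cross term coming from $U$ vanishes by Eq. (12). The remaining coefficients are

$$
g_+=\frac{2[u_1+\rho u_2-w(1+\rho)]}{(1-\rho)^2},\qquad g_-=\frac{2\rho[\rho u_1+u_2-w(1+\rho)]}{(1-\rho)^2},\qquad g_+g_-=\frac{wR}{\Sigma-2w},
$$

$$
\tilde Q=P^{-1}\mathrm{diag}(Q_1,Q_2)P=\frac1{1-\rho}\begin{pmatrix}Q_1-\rho Q_2&Q_1-Q_2\\\rho(Q_2-Q_1)&Q_2-\rho Q_1\end{pmatrix}.
$$

The diagonal entries of $K$ are now $\nu_{1-}+\rho\nu_{2-}$ and $\nu_{1+}+\nu_{2+}/\rho$. Hence $h=h_0+yh_1$, where $h_0$ has constant coefficients and

$$
h_1=-\frac D2(\phi_+\pi_+-\phi_-\pi_-)+\frac{Q_1-\rho Q_2}2\phi_+^2+\frac{Q_2/\rho-Q_1}2\phi_-^2 . \tag{15}
$$

In subsections B–D we take $\Sigma\ne0$, so that $\delta\ne0$. With $y$ as the variable, the linear system then has three regular singular points for generic $(m,\Delta)$: the two zeros of Eq. (13) and infinity.

### B. The condition on the interactions

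We first show that $DR=0$. Remove the Zeeman terms, as Sec. IV allows. Then $\ell_\pm'=\pm\Omega\ell_\pm$ and

$$
k_\pm'=\pm(\Omega+\beta m)k_\pm\mp mg_\mp k_\mp . \tag{16}
$$

Put $d=D/\delta$, so that $n=dm$, and define

$$
\varepsilon=d^2-\frac14=-\frac{2R}{\delta^2},\qquad\zeta=\delta\Delta+(\Sigma-w)m,
$$

$$
\lambda^2=\zeta^2+4w^2\varepsilon m^2,\qquad\omega_0=\frac\zeta4+\left[\frac w2-(\Sigma-w)\varepsilon\right]m .
$$

At the two zeros of Eq. (13), $dy'/dy=\pm\lambda$ and $\Omega+\beta m=\omega_0\pm d\lambda/2$. Also $g_+g_-=-2w\Sigma\varepsilon$. The exponents of Eq. (16) are thus $\pm d$ at infinity, and $\pm\theta_+$ and $\pm\theta_-$ at the two zeros, with

$$
\lambda^2\theta_\pm^2=(\omega_0\pm d\lambda/2)^2+2w\Sigma\varepsilon m^2 . \tag{17}
$$

Suppose $DR\ne0$, and set $m=1$. Continuation around a branch point of $\lambda(\zeta)$ exchanges $\theta_+^2$ and $\theta_-^2$. Their difference $2d\omega_0/\lambda$ is not identically zero, so neither is constant. Both $\theta_\pm$ are therefore irrational for all but countably many $\zeta$.

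By condition 1, the two monodromy matrices are then simultaneously diagonal. For suitable signs of the roots, $\theta_++\theta_-\in d+\mathbb Z$. This sum must take one value $c$ for uncountably many $\zeta$, and $c\ne0$. Substituting $\theta_+=c/2+d\omega_0/(c\lambda)$ in Eq. (17) gives a polynomial identity in $\zeta$,

$$
(c^2-d^2)\left(\frac{\lambda^2}4-\frac{\omega_0^2}{c^2}\right)=2w\Sigma\varepsilon\neq0 .
$$

Its three coefficients give, in turn,

$$
c^2=\tfrac14,\qquad w=2(\Sigma-w)\varepsilon,\qquad2\Sigma=-w\varepsilon .
$$

The first makes $d$ a half-integer. The other two give $(\varepsilon+1)^2=0$, that is, $d^2=-3/4$. This contradiction proves $DR=0$.

### C. The Zeeman shifts when $R=0$

We restore the field. Here $u_1u_2\neq0$, and we can choose $\rho=u_2/u_1$. Then $\delta=-2D$, $g_-=0$ and $m=-(n_1+n_2)$.

By Eq. (15), the leading matrix at infinity is diagonalizable, with double exponents $\pm1/2$. The eigenspace for $+1/2$ is the Lagrangian plane

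$$
\phi_-=0,\qquad\pi_+=(Q_1-\rho Q_2)\phi_+/D .
$$

In the Frobenius expansion, the logarithm at order $y^{-1/2}$ comes from the block of the vector field of $h_0$ that maps this plane to the other eigenspace. This block is the restriction of the form $h$ to the plane. In the coordinates $(\phi_+,\pi_-)$ the restriction has no $\pi_-^2$ term, and its $\phi_+\pi_-$ coefficient is

$$
\mathcal B=-\beta\frac{Q_1-\rho Q_2}D-\frac{\rho(Q_2-Q_1)}{1-\rho}=\frac{2(\beta_1u_2Q_2-\beta_2u_1Q_1)}{u_1D}. \tag{18}
$$

Suppose $\mathcal B\ne0$. The monodromy at infinity is then $-(1+L)$, with $L^2=0$ and $L$ of rank two. A matrix commuting with $L$ acts identically on $\ker L$ and on $\mathbb C^4/\ker L$, so its eigenvalues have even multiplicity. By condition 1, the exponents $\pm\theta_1,\pm\theta_2$ at a finite singular point must have $\theta_1+\theta_2$ or $\theta_1-\theta_2$ rational.

One zero of Eq. (13) is $\psi_{1+}=\psi_{2+}=0$, where $dy'/dy=\lambda_0\equiv w(\rho n_2+n_1/\rho)$. At this point the fluctuation Hamiltonian has no term quadratic in $\chi_0$, so its matrix is block triangular. The block acting on $\chi_0$ is

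$$
\beta\chi_{j-}\psi_{k-}-(Q_j+u_1n_1+u_2n_2)\delta_{jk},
$$

where $u_1n_1+u_2n_2$ is the phase velocity removed by the reduction. Its trace and discriminant give

$$
\begin{aligned}
\lambda_0(\theta_1+\theta_2)&=(\beta-2u_1)n_1+(\beta-2u_2)n_2-Q_1-Q_2,\\
\lambda_0^2(\theta_1-\theta_2)^2&=[\beta(n_1-n_2)-Q_1+Q_2]^2+4\beta^2n_1n_2 .
\end{aligned}
$$

Since $n_1,n_2$ are arbitrary, one of $\theta_1\pm\theta_2$ must be constant. The sum is constant only if $Q_1=-Q_2$ and $\beta=w$. The difference is constant only if $Q_1=Q_2$ and $\beta=0$. In both cases Eq. (18) vanishes, a contradiction.

Hence $\mathcal B=0$. As $\beta_1\neq\beta_2$, this is family (a) with $c_j=u_j$.

### D. The Zeeman shifts when $D=0$

Suppose $(Q_1,Q_2)\ne(0,0)$. Since $\rho^2\neq1$, Eq. (15) gives a nonzero nilpotent leading matrix at infinity. The monodromy there is unipotent and nontrivial, so its powers commute with no matrix that has four distinct eigenvalues.

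By condition 1, one of $2\theta_1$, $2\theta_2$, $\theta_1\pm\theta_2$ at a finite singular point must be rational. These are algebraic functions of $(m,\Delta)$, so one of them is constant. Sending $(m,\Delta)$ to infinity along rays, we find that the same holds at zero field.

At zero field, with $m=1$, we have

$$
\theta_1=\frac{\omega_0-\beta}\lambda,\qquad\theta_2^2=\frac{\omega_0^2-w\Sigma/2}{\lambda^2},\qquad\omega_0=\frac{\zeta+w+\Sigma}4,\qquad\lambda^2=\zeta^2-w^2 .
$$

Each possibility fails:

- $\theta_1$ is not a rational function of $\zeta$, so it is not constant.
- A constant $\theta_2$ requires both $\Sigma=-w$ and $8\Sigma=w$.
- $\theta_1^2\equiv\theta_2^2$ requires $w\Sigma=0$.
- A nonzero constant $\theta_1\pm\theta_2$ would make $\theta_1$ rational in $\zeta$, because $\theta_1^2-\theta_2^2$ is.

Therefore $Q_1=Q_2=0$, which is family (b).

### E. The case $\Sigma=0$

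Now $\rho=-1$ and $\delta=0$. We take $m=\Delta=0$ and $n\neq0$, so that $y'=-2wny$, $\Omega=u_1y$ and $g_\pm=u_1$. At zero field, Eq. (14) has a solution with

$$
\pi_-=0,\qquad\pi_+=e^{cy},\qquad\phi_+\pi_+=c\int y^{-1}e^{2cy}\,dy,\qquad c=-\frac{u_1}{2wn}.
$$

Condition 2 forces $u_1=u_2=0$.

Restore the field and suppose $\beta(Q_1+Q_2)\neq0$. At large $y$, after rescaling $\pi$ by $\sqrt y$, the leading terms are

$$
\phi_\pm'=-\beta\pi_\mp,\qquad\pi_\pm'=\mp(Q_1+Q_2)y\,\phi_\pm .
$$

The four eigenvalues $\mu$ satisfy $\mu^4=-\beta^2(Q_1+Q_2)^2y^2$. The formal solutions thus have the distinct exponential factors $\exp(i^lC\sqrt y)$, with $l=0,\dots,3$ and $C\neq0$. The formal monodromy permutes them without a fixed point, so it has zero trace. By condition 3, the actual monodromy has zero trace for every $n\ne0$.

The only other singular point is $y=0$. The eigenvalues of the vector field of $h_0$ are $O(|n|^{1/2})$, so the exponents there are $O(|n|^{-1/2})$. The trace therefore tends to $4$ as $n\to\infty$, a contradiction.

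So either $\beta=0$, which is family (e), or $\beta\ne0$ and $Q_1=-Q_2$, which is family (a) with $c_1=-c_2$.

## VI. Excluding other couplings without singlet pairing

Let $w=0$. The case $\beta=0$ is family (d), so take $\beta\ne0$. We show that integrability requires $q_1u_1=q_2u_2=0$. By symmetry it suffices to exclude $q_1u_1\neq0$.

We simplify $H$ by two limits, each time dividing by $\Lambda^2$. The first uses

$$
\psi_1\to\Lambda\psi_1+\Lambda^2\frac{\chi_1}{\chi_1\cdot\chi_1},\qquad\psi_2\to\Lambda\psi_2 .
$$

This multiplies the symplectic form and both $\mathbf F_j$ by $\Lambda$. In the limit the Zeeman terms become $-Q_1\chi_{1z}^2/(\chi_1\cdot\chi_1)$.

The second combines $\psi_j\to\Lambda\psi_j$ with a complex rotation for which $\chi_z\to(\Lambda\chi_++\chi_-/\Lambda)/\sqrt2$. By Sec. IV, the resulting Hamiltonian

$$
H_\infty=\beta_1\mathbf F_1^2+\beta_2\mathbf F_2^2+\beta\,\mathbf F_1\cdot\mathbf F_2-q_1\frac{\chi_{1+}^2}{\chi_1\cdot\chi_1} \tag{19}
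$$

would be integrable. We reduce it by the phase of species 2.

Take species 2 entirely in the $+$ level, with $m_2=n_2=S\neq0$. Take species 1 planar, with $\chi_1\cdot\chi_1=1$. Writing $x=\chi_{1+}$, we have

$$
x'=\omega x,\qquad\omega=2\beta_1m_1+\beta S,\qquad m_1'=2q_1x^2 . \tag{20}
$$

By Eq. (9), the transverse fluctuations obey

$$
\begin{aligned}
\ell_{2\pm}'&=\pm\beta(m_1\ell_{2\pm}-S\ell_{1\pm}),\\
\chi_{10}'&=-\chi_{1+}(2\beta_1\ell_{1-}+\beta\ell_{2-})-\chi_{1-}(2\beta_1\ell_{1+}+\beta\ell_{2+}),
\end{aligned}
$$

together with the identity $\chi_{1-}\ell_{1+}-\chi_{1+}\ell_{1-}=m_1\chi_{10}$. The sum $\ell_{1+}+\ell_{2+}$ is conserved, and we set it to zero. With $\sigma=\chi_{10}/x$, $X=\ell_{2+}$ and $Y=\ell_{2-}+S\sigma$, the system becomes triangular:

$$
X'=\beta mX,\qquad Y'=-\beta mY-\frac{u_1S}{x^2}X,\qquad\sigma'=-\beta Y+\frac{2\beta_1-u_1}{2x^2}X. \tag{21}
$$

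First let $\beta_1\ne0$, and put $r=\beta/(2\beta_1)$, so that $r\neq0,1$. Equation (20) has the rational solution $x=(4\beta_1q_1)^{-1/2}/\tau$, $\omega=-1/\tau$. On it $\beta m=c-r/\tau$, with $c=\beta(1-r)S\neq0$. Equation (21) then has two relevant solutions:

$$
X=0,\qquad Y=\tau^re^{-c\tau},\qquad\sigma=-\beta\int\tau^re^{-c\tau}d\tau,
$$

$$
X=\tau^{-r}e^{c\tau},\qquad XY=-4\beta_1q_1u_1S\int\tau^{2-2r}e^{2c\tau}d\tau .
$$

Condition 2 requires both $r$ and $2-2r$ to be nonnegative integers. This leaves only $r=0$ and $r=1$, a contradiction.

Now let $\beta_1=0$. Then $\omega=\beta S$ is constant, and $m=q_1x^2/\omega$ solves Eq. (20). With $X=0$ we find $Y=e^{-m/2S}$ and $\sigma\propto\int m^{-1}e^{-m/2S}dm$. This violates condition 2, since the finite extension from $\mathbb C(m)$ to $\mathbb C(x)$ does not change $\mathcal G^0$.

Thus $q_1u_1=q_2u_2=0$. If both shifts vanish, we have family (c). Otherwise we have family (a) with $(c_1,c_2)=(q_2,q_1)$ and $s=2/\beta$. This completes the proof of the main result.

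## VII. Consequences for mixtures

The step that removes the Zeeman terms also removes unequal linear shifts. Hence $wDR\neq0$ rules out integrability for *arbitrary* linear and quadratic shifts, including the light-induced ones of Refs. [4–6]. The examples of Ref. [3] are of this kind: in units of $|\beta_1|$ they have $w=\pm2/3$, $D\approx29$ and $R\approx-308\pm10$.

The same condition applies to the quantum model. Suppose six algebraically independent polynomial operators commute with each other and with $n_1,n_2,m,H$. The algebra they generate has at least of order $k^6$ linearly independent elements of degree at most $k$. So does its algebra of leading symbols, which is Poisson commutative and commutes with the zero-field Hamiltonian. A polynomial algebra of transcendence degree $r$ has only $O(k^r)$ such elements, since it restricts injectively to a generic affine $r$-plane. The symbols therefore contain six independent classical integrals, and $wDR=0$. At zero field the quantum and mean-field classifications coincide.

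The cone also gives a null test for singlet pairing that needs no empty components. At zero field, apart from an overall spin rotation, $2i\hbar\dot\psi_j=\sum_kU_{jk}(\psi_j\cdot\psi_k)\psi_k^*$. The vector $\sum_j(\mathbf F\cdot\psi_j^*)\psi_j=(N_1+N_2)\mathbf F$ is real, and so is its square. These two facts give, for every initial state,

$$
\hbar\frac d{dt}\left(u_1|\mathbf F_1\cdot b|^2+u_2|\mathbf F_2\cdot a|^2\right)=-R\;\mathrm{Im}\left[(a\cdot b)(\mathbf F\cdot a^*)(\mathbf F\cdot b^*)\right]. \tag{22}
$$

If the spin-exchange couplings are known and can be tuned until this quantity stays constant along a generic trajectory, then $\gamma=6u_1u_2/(u_1+u_2)$.

## VIII. Conclusion

We have classified the integrable cases of the three-pendulum model of Ref. [3], for all interactions and quadratic Zeeman shifts. Beyond the elementary cases there are two families. On the cone $R=0$, with a matching ratio of Zeeman shifts, the eigenvalues of a weighted nematic tensor are conserved at any field strength. For equal intraspecies interactions at zero field, a four-body quantity is conserved for all $\beta$ and $\gamma$. Both families remain integrable for finite atom numbers.

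Outside the list, no complete set of rational integrals exists. This statement does not address nonrational integrals or integrability confined to special atom numbers, and it does not measure the size of any chaotic region. For unequal linear Zeeman shifts we have established only the necessary condition $wDR=0$.
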